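\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{times}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\R{\mathbb R}
\def\D{{\cal D}}
\def\bX{{\bf X}}
\def\1{{\bf 1}}
\def\op{{\rm op}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{High-Rank Matrix Completion on \\ Arbitrary Algebraic Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the completion of an $n\times N$ matrix whose columns lie on an unknown algebraic variety. This model contains unions of subspaces and allows full rank. Suppose that the entries are bounded, that the columns are drawn independently from any distribution on a variety of dimension $r$ and degree $k$, and that $m$ random entries of each column are revealed. For every integer $s\ge1$ we give an algorithm with mean squared error $O(k^{1/s}(r+s)/m)$. It needs $(em/s)^{O(s)}\,n\log n$ columns and time polynomial in that number. No separation, genericity, smoothness or subspace incoherence is assumed. For fixed $s$ this is the sampling rate that Ongie et al.\ predicted for varieties, and for $s\approx\log k$ it is the optimal rate $(r+\log k)/m$. The bound follows from an oracle inequality in terms of the Hilbert function, which also allows approximation error and outlying columns. For exact models that inequality is tight in $m$ and, up to the constant in the exponent, in $N$. Under a conditioning assumption we also recover every entry of a column to precision $\delta$ at a cost polynomial in $\log(1/\delta)$.
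\end{abstract}

\section{Introduction}

Let $\bX$ be a real $n\times N$ matrix of which only $m$ randomly located entries per column are revealed. If the columns range over a nonlinear set of small dimension, then $\bX$ has few degrees of freedom even when its rank is $n$. Eriksson, Balzano and Nowak \cite{EBN} proved a completion theorem of this kind for a union of $k$ subspaces of dimension $r$. They need about $r\log^2n$ entries per column, incoherence and separation assumptions, and a superpolynomial number of columns. Later work \cite{VMC,LADMC} replaced the union of subspaces by an algebraic variety of dimension $r$ and degree $k$, and predicted that tensor methods of order $s$ should need $O(k^{1/s}r)$ entries per column. To our knowledge, no efficient algorithm has been shown to approach that rate on general varieties.

We give such an algorithm. For entries in $[-1,1]$, for every such variety, and for every distribution of columns on it, the mean squared error is at most $\epsilon$ once
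\begin{equation}
m\ \ge\ C\,\frac{k^{1/s}(r+s)}{\epsilon}
\qquad\mbox{and}\qquad
N\ \ge\ \Big(\frac{em}{s}\Big)^{Cs}\,n\log n .
\label{eq:main}
\end{equation}
Here $C$ is an absolute constant and $s\ge1$ is chosen by the user. The algorithm is told nothing about the variety. A second theorem gives perfect recovery, at a cost that depends on a condition number.

\subsection{Connections to Low-Rank Completion}
Low-rank methods need a number of entries per column at least as large as the rank \cite{CT,Recht}. For the matrices above the rank can be of order $kr$, which is the case $s=1$ of (\ref{eq:main}). Any fixed $s$ replaces $k$ by $k^{1/s}$ while keeping the running time polynomial. Taking $s\approx\log k$ leaves only $r+\log k$, which cannot be improved even when the distribution of the columns is known. The exponent of $n$ in the column requirement is one for every $s$.

\subsection{Connections to Subspace Clustering and Nonlinear Completion}
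The method of \cite{EBN} compares columns on the rows where both are observed. Large overlaps are rare, and this is why it needs $n^{\Omega(\log(n/m))}$ columns. Pimentel-Alarc\'on and Nowak \cite{PN} showed that $O(rn)$ columns per subspace identify a generic union of subspaces, without giving an efficient recovery algorithm. Sparse subspace clustering has guarantees when a limited fraction of the entries is missing \cite{CJW,TV}. A recent method for unions of subspaces, with a discussion of the gap between theory and practice, is in \cite{LJP}.

The closest work is that of Ongie, Pimentel-Alarc\'on, Balzano, Willett and Nowak \cite{LADMC}, who apply low-rank completion to tensor powers of the columns. For generic unions of subspaces they prove identifiability results, for instance with about $\sqrt k\,r$ entries per column at order two. These results assume that every observation pattern occurs repeatedly. For general varieties they derive the rate $k^{1/s}r$ from a dimension count and state it as an expectation. We establish that rate with a different algorithm, and we never need a pattern to repeat.

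\subsection{A Motivating Application}
The application in \cite{EBN} is a matrix of distances from Internet hosts to $n$ monitors. A subnet with one border router contributes a subspace of dimension two. Suppose instead that each of $k$ subnets has $g\ge2$ border routers. A host at distances $z_1,\dots,z_g$ from them is at distance $\min_i(z_i+c_{ia})$ from monitor $a$, where $c_{ia}$ is the distance from router $i$ to that monitor. This is a piecewise affine function of $z$ with at most $(ng^2)^g$ pieces, and adjacent pieces touch. After scaling the distances into $[0,1]$, our theorem gives any fixed accuracy from $O(\log k+g\log(ng))$ entries per host, in polynomial time when $g$ is fixed.

\subsection{Related Work}
Our estimates of moments use nested projections of tensor powers. This technique is due to Li and Liu \cite{LL} and was developed in general form by Diakonikolas and Kane \cite{DK}; see \cite{DD} for a recent application. The resulting representation is a tensor train \cite{Ose}. Those papers treat finite mixtures and bound the dimension by the number of components. We bound it by a trace, so that any distribution is allowed. Estimation of second moments from very sparse columns is known as one-sided completion \cite{ZZNL}.

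Our predictions use the Christoffel function. Its relation to the Hilbert function of a variety is studied in \cite{PPL}. Marx, Pauwels, Weisser, Henrion and Lasserre \cite{Marx} introduced the idea of recovering one coordinate from the others by minimizing the inverse Christoffel function. What we add is a bound on the accumulated error of this rule as coordinates are revealed (Lemmas~\ref{lem:split} and~\ref{lem:product}). Its recursion resembles the one behind Sauer's lemma \cite{Sauer}. Halving the error with fresh samples in each round is familiar from alternating minimization \cite{JNS}. Finally, Even \cite{Even} gives low-degree evidence that efficient methods need more data than the statistical minimum even when the variety is a finite set. We have not tried to optimize the exponent $C$ in (\ref{eq:main}).

\subsection{Sketch of Methodology}
The method has three steps, and a fourth for perfect recovery.

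\medskip\noindent{\bf Sampled Moments.} For a typical set of $m$ rows we estimate all moments of order at most $2s$, although no training column need be observed on those rows (Section~\ref{sec:moments}).

\medskip\noindent{\bf Entry Prediction.} The moments assign a score to each possible vector of values on those rows. A missing entry is predicted by minimizing the score. We show that a wrong prediction forces the score of the true values to increase (Section~\ref{sec:predict}).

\medskip\noindent{\bf Column Completion.} We reveal the observed entries in $s$ blocks, using degree $i$ in block $i$. The losses of the blocks multiply, and their product is controlled by the Hilbert function. One block therefore has a small loss, and held-out entries find it (Section~\ref{sec:complete}).

\medskip\noindent{\bf Perfect Recovery.} Approximate completions of fresh columns reduce the variance of the moment estimates. Better moments then halve the error (Section~\ref{sec:exact}).

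\medskip\noindent Section~\ref{sec:lower} contains lower bounds and examples. We report no experiments.

\section{Key Assumptions and Main Results}

For $x\in\R^n$ let $\|x\|^2=n^{-1}\sum_ax_a^2$. We write $|\cdot|$ for the Euclidean norm of the entries of a vector, matrix or tensor, or of the coefficients of a polynomial. The letters $C$ and $c$ denote positive absolute constants that may change from line to line. Put $\binom m{\le s}=\sum_{i\le s}\binom mi$, which is at most $(em/s)^s$ for $m\ge s$. Running times count operations on real numbers, with symmetric eigendecomposition as a primitive. We assume $n\ge2$.

\begin{definition}
The \emph{Hilbert function} $H_V(s)$ of a set $V\subseteq\R^n$ is the dimension of the space of functions on $V$ given by polynomials of degree at most $s$.
\end{definition}

The first theorem uses only the following assumption.
\begin{description}
\item[A1.] The columns of $\bX$ are independent draws from a distribution $\D$ on $[-1,1]^n$. Each is observed on a uniformly random set of $m$ rows, independently of everything else.
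\end{description}

\begin{theorem}\label{thm:main}
Assume {\bf A1}. Let $1\le s\le m$ and $J=\binom m{\le s}$, and suppose that $N\ge J^Cn\log n$. There is an algorithm, running in time polynomial in $n$, $N$ and $J$, whose estimate $\widehat x$ of any given column $x$ has the following property. For every closed $V\subseteq\R^n$ and every $\sigma\ge0$, let $V^\sigma$ be the set of points within $\|\cdot\|$-distance $\sigma$ of $V$. If $\D(V^\sigma)>0$, then
\begin{equation}
\E\big[\|\widehat x-x\|^2\ \big|\ x\in V^\sigma\big]\ \le\ C\left(\frac{H_V(s)}{\D(V^\sigma)}\right)^{1/s}\left(\frac sm+\sigma^2\right).
\label{eq:oracle}
\end{equation}
\end{theorem}

One run of the algorithm satisfies (\ref{eq:oracle}) for all $V$ and $\sigma$. Columns outside $V^\sigma$ are unrestricted and may form the majority.

\begin{corollary}\label{cor:variety}
Suppose in addition that $\D$ is supported in a complex algebraic variety whose irreducible components have dimension at most $r$ and degrees summing to at most $k$. Then
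\[
\E\|\widehat x-x\|^2\ \le\ C\,k^{1/s}(r+s)/m .
\]
This applies in particular to any union of $k$ affine subspaces of dimension at most $r$.
\end{corollary}
\begin{proof}
Chardin \cite{Chardin} proved that a reduced equidimensional projective variety of dimension $r'$ and degree $k'$ has Hilbert function at most $k'\binom{r'+s}s$ in degree $s$. Apply this to the projective closure of each component and add. The support $V$ of $\D$ then has $H_V(s)\le k\binom{r+s}s\le k\,(e(r+s)/s)^s$. Take $\sigma=0$ in (\ref{eq:oracle}).
\end{proof}

With $s=\lceil\log 2k\rceil$, error $\epsilon$ is reached at $m=O((r+\log2k)/\epsilon)$, and then $J\le(C(1+r/s)/\epsilon)^s$. For fixed $\epsilon$ this is polynomial in $k$ when $r=O(\log k)$, and quasi-polynomial in general. As another example, if $V$ is the image of a polynomial map of degree $\ell$ in $r$ variables, then $H_V(s)\le\binom{r+\ell s}r$. Taking $s=\lceil r\log2\ell\rceil$ gives error $O(r\log(2\ell)/m)$, whereas the rank can be $\binom{r+\ell}r$.

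Under {\bf A1} alone perfect recovery is impossible, since part of a column may be independent of all its observed entries (Proposition~\ref{prop:lower}). The next definition measures how well the observed entries determine the others. A polynomial is \emph{multilinear} if it has degree at most one in each variable.

\begin{definition}
Let $V$ be the support of $\D$, and fix $m_0\ge s$. An \emph{equation} on rows $a_0,\dots,a_{m_0}$ is a multilinear polynomial $P(Y_0,\dots,Y_{m_0})$ of degree at most $s$ such that $P(x_{a_0},\dots,x_{a_{m_0}})=0$ for all $x\in V$. It \emph{solves for $a_0$ at $x$} if $\partial P/\partial Y_0=1$ at that point.

The \emph{condition number} $\kappa(x)$ is the least $t\le\infty$ with the following property: for every row $a_0$, with probability at least $3/4$ over independent uniform rows $a_1,\dots,a_{m_0}$, some equation with $|P|\le t$ solves for $a_0$ at $x$.
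\end{definition}

\begin{description}
\item[A2.] There is a number $\kappa$ such that every polynomial $Q$ of degree at most $s$ satisfies
\[
\sup_V Q^2\ \le\ \kappa\ \E\big[Q(x)^2\,\1\{\kappa(x)\le\kappa\}\big].
\]
\end{description}
Thus the well-conditioned columns must be spread over $V$. Other columns, such as those near singular points, may be conditioned arbitrarily badly. Taking $Q=1$ shows that $\kappa\ge1$ and $\P(\kappa(x)\le\kappa)\ge1/\kappa$.

\begin{theorem}\label{thm:exact}
Assume {\bf A1} and {\bf A2}, with $s$, $m_0$ and $\kappa$ given. Let $\delta,\zeta\in(0,1/2)$, and put
\[
T=\lceil\log_2(1/\delta)\rceil,\qquad J_0=\tbinom{m_0+1}{\le s},\qquad N_0=(\kappa J_0)^C\,nT\log(nT/\zeta).
\]
If $N\ge N_0$ and $m\ge Cm_0\log(N_0/\zeta)$, then an algorithm running in time polynomial in $N$ returns, for any given column $x$ and with probability at least $1-\zeta$, an estimate with
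\[
\|\widehat x-x\|_\infty\ \le\ \delta\,\max\{1,\kappa(x)/\kappa\}.
\]
\end{theorem}

Each further bit of precision costs one round, and $m$ grows only like $\log\log(1/\delta)$. Entries that are rationals of bounded height are recovered exactly by rounding. For irreducible varieties in generic coordinates, {\bf A2} holds with $m_0=O(sH_V(s)^{1/s})$ and a finite $\kappa$ (Proposition~\ref{prop:generic}). We do not bound $\kappa$ in general, so this theorem, unlike Theorem~\ref{thm:main}, is conditional.

It is convenient to sample rows with replacement. A \emph{reading} of $x$ is a pair $(a,x_a)$ with $a$ uniform in $\{1,\dots,n\}$.

\begin{lemma}\label{lem:readings}
From a column observed as in {\bf A1} one can generate $m$ readings whose rows are independent of each other and of the column.
\end{lemma}
\begin{proof}
Draw $m$ independent uniform rows, and map their distinct values into the observed set by a uniformly random injection. The images of the distinct values form a uniformly random tuple of distinct rows, so the law of the sequence is unchanged.
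\end{proof}

We split the columns into two halves and complete each half after training on the other. The column being completed is then independent of the training data. If entries are instead observed independently with probability $m/n$, as in \cite{EBN}, a column has at least $m/2$ of them except with probability $e^{-m/8}$. Both theorems then hold with different constants.

\section{Sampled Moments}\label{sec:moments}

Estimating a moment of order $t$ directly requires columns observed on $t$ specified rows. We avoid this by compressing the moment tensors one factor at a time, following \cite{LL,DK}.

We use two standard estimates. First, if independent copies of a $p\times p$ random matrix $Z$ satisfy $\|Z\|_\op,\|\E ZZ^T\|_\op,\|\E Z^TZ\|_\op\le\beta$, then for $\tau\le1$ the average of $N'$ copies is within $\tau$ of $\E Z$ in operator norm except with probability $2p\exp(-N'\tau^2/4\beta)$ \cite{Tropp}. Second, the median of means estimates the mean of a variable with variance at most one to accuracy $\eta$, with failure probability $\zeta$, from $C\eta^{-2}\log(1/\zeta)$ samples.

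\begin{lemma}\label{lem:compress}
Let $u$ be a random vector in $[-1,1]^d$, let $v=u/\sqrt d$, and let $t\ge1$ and $\eta,\zeta\in(0,1/2)$. Take $(t/\eta)^Cd\log(d/\zeta)$ independent copies of $u$, each read at $2t$ independent uniform coordinates. With probability at least $1-\zeta$ we can compute, in polynomial time, matrices $W_1,\dots,W_t$ with at most $3t^2/\eta^2$ orthonormal rows each, such that the following holds. Put $U_0=1$ and $U_l=W_l(U_{l-1}\otimes I_d)$. Then for all $l\le t$ and every random variable $h$ with $\E h^2\le1$,
\[
\big|(I-U_l^TU_l)\,\E[h\,v^{\otimes l}]\big|\le\eta .
\]
\end{lemma}
\begin{proof}
A reading at coordinate $a$ gives the vector $\tilde v=\sqrt d\,u_a{\bf e}_a$, where ${\bf e}_a$ is a standard basis vector. It satisfies
\begin{equation}
\E[\tilde v\mid u]=v,\qquad \E[\tilde v\tilde v^T\mid u]\preceq I,\qquad|\tilde v|^2\le d.
\label{eq:view}
\end{equation}
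Let $\tau=\eta^2/(3t^2)$. Suppose $U_{j-1}$ has been built and has at most $1/\tau$ orthonormal rows. Define
\[
\psi_j=(U_{j-1}v^{\otimes(j-1)})\otimes v,\qquad S_j=\E\,\psi_j\psi_j^T .
\]
Since $|v|\le1$, the trace of $S_j$ is at most one.

We estimate $S_j$ from fresh copies. Let $f=U_{j-1}(\tilde v_1\otimes\cdots\otimes\tilde v_{j-1})$. By (\ref{eq:view}), $\E[ff^T\mid u]\preceq I$, so $\E[|f|^2\mid u]\le1/\tau$. Put $\rho=4\tau^{-3/2}$ and $F=\1\{|f|\le\rho\}\,f\otimes\tilde v_j$, and form $F'$ in the same way from $j$ other readings of the same copy. By Cauchy--Schwarz, $|\E[F\mid u]|\le1$ and
\[
\big|\E[F\mid u]-\psi_j\big|\le\P(|f|>\rho\mid u)^{1/2}\le\tau/4 .
\]
Given $u$, the vectors $F$ and $F'$ are independent, so $\|\E FF'^T-S_j\|_\op\le\tau/2$. Also $|F|^2\le\rho^2d$ and $\E FF^T\preceq I$. The matrix estimate above therefore applies to $Z=FF'^T$ with $\beta=\rho^2d$. Averaging and symmetrizing gives $\widehat S_j$ with $\|\widehat S_j-S_j\|_\op\le\tau$, except with probability $\zeta/t$, within the stated number of copies.

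Let the rows of $W_j$ be orthonormal eigenvectors of $\widehat S_j$ for all eigenvalues above $2\tau$. The trace bound shows that there are at most $1/\tau$ of them. With $Q_j=I-W_j^TW_j$ we have $Q_jS_jQ_j\preceq3\tau I$. Hence $|\E[g\,Q_j\psi_j]|^2\le3\tau\,\E g^2$ for every scalar random variable $g$. Summing over the coordinates $g$ of $h\,v^{\otimes(l-j)}$ gives
\[
\big|\E[Q_j\psi_j\otimes h\,v^{\otimes(l-j)}]\big|^2\le3\tau .
\]
Finally,
\[
I-U_l^TU_l=\sum_{j=1}^l\big[(U_{j-1}\otimes I)^TQ_j(U_{j-1}\otimes I)\big]\otimes I^{\otimes(l-j)},
\]
so the total error is at most $t\sqrt{3\tau}=\eta$. The matrices $U_l$ are never written out, since they can be applied to product tensors by the recursion.
\end{proof}

In the next lemma $\theta$ is a random object attached to each column, independently and with the same law for all columns. It is the column itself in Section~\ref{sec:complete}, and the column together with an estimate of it in Section~\ref{sec:exact}.

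\begin{lemma}\label{lem:moments}
Let $q\ge2$ and $\eta,\zeta\in(0,1/2)$. Let $\varphi_1(\theta,a),\dots,\varphi_q(\theta,a)\in[-1,1]$ be functions that can be evaluated once row $a$ of the column has been read. For $1\le l\le t$ and $\alpha\in\{1,\dots,q\}^l$ put
\[
M_\alpha(a_1,\dots,a_l)=\E\prod_{i=1}^l\varphi_{\alpha_i}(\theta,a_i).
\]
Take $(q^t/\eta)^Cn\log(n/\zeta)$ columns, each with $2t$ readings whose rows are independent of $\theta$. With probability at least $1-\zeta$ we obtain estimates $\widehat M_\alpha$ such that, for every $\alpha$ and every fixed $a_1$, the mean of $(\widehat M_\alpha-M_\alpha)^2$ over uniform $a_2,\dots,a_l$ is at most $\eta^2$. Training and evaluation take polynomial time.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:compress} to $u=(\varphi_i(\theta,a))_{i,a}$, with $d=qn$ and accuracy $\eta'=\eta q^{-t/2}/2$. Sort a fresh batch of columns by the row of their first reading. By Chernoff's bound every row receives at least half of its expected share.

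Fix a row $a_1$ and put $h=\varphi_{\alpha_1}(\theta,a_1)$. Each column assigned to $a_1$ provides the vector $h\,U_{l-1}(\tilde v_2\otimes\cdots\otimes\tilde v_l)$. Its mean is $U_{l-1}\E[hv^{\otimes(l-1)}]$, and its coordinates have second moments at most one. Coordinatewise medians of means estimate this mean to Euclidean accuracy $\eta'$, simultaneously for all $a_1$, $\alpha_1$ and $l$. Applying $U_{l-1}^T$ gives a tensor within $2\eta'$ of $\E[hv^{\otimes(l-1)}]$.

The entries of the latter tensor are the numbers $d^{-(l-1)/2}M_\alpha(a_1,\dots,a_l)$. Rescale the entries of the estimate in the same way to define $\widehat M_\alpha$. For one choice of $\alpha$, the mean squared error is at most $4\eta'^2q^{l-1}\le\eta^2$.
\end{proof}

\section{Entry Prediction}\label{sec:predict}

Fix rows $a_1,\dots,a_{m'}$, where $m'\le m$, and write $x_\omega=(x_{a_1},\dots,x_{a_{m'}})$. Let ${\cal P}_{j,i}$ be the space of multilinear polynomials of degree at most $i$ in the formal variables $Y_1,\dots,Y_j$. For a set $S$ of positions, let $\partial_S$ differentiate once in each $Y_j$ with $j\in S$. On ${\cal P}_{m',s}$ define the Hilbert norm
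\[
\|P\|_*^2=|P|^2+\E_{x'\sim\D}\sum_S\big(\partial_SP(x'_\omega)\big)^2 ,
\]
where the sum includes $S=\emptyset$. The derivative terms make the method stable when $\sigma>0$. In the monomial basis this norm has matrix $I+G$, where
\begin{equation}
G_{S,S'}=\E_{x'\sim\D}\prod_{j\in S\triangle S'}x'_{a_j}\prod_{j\in S\cap S'}\big(1+(x'_{a_j})^2\big).
\label{eq:G}
\end{equation}
Let $\phi_{j,i}(y)$ list the monomials of ${\cal P}_{j,i}$ at $y$, and let $G_{j,i}$ be the corresponding principal submatrix of $G$. The \emph{score} of $y\in\R^j$ is the regularized inverse Christoffel function
\begin{equation}
K_{j,i}(y)=\max_{0\ne P\in{\cal P}_{j,i}}\frac{P(y)^2}{\|P\|_*^2}=\phi_{j,i}(y)^T(I+G_{j,i})^{-1}\phi_{j,i}(y).
\label{eq:K}
\end{equation}
The first expression shows that the score does not decrease when $i$ grows or when a coordinate is appended to $y$. It starts from $K_{0,0}=1/2$.

The following inequality is the main step. It says that two different continuations of $y$ cannot both have a low score.

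\begin{lemma}\label{lem:split}
For $i,j\ge1$, $y\in\R^{j-1}$ and $z,z'\in\R$,
\[
K_{j,i}(y,z)+K_{j,i}(y,z')\ \ge\ 2K_{j-1,i}(y)+\tfrac14(z-z')^2K_{j-1,i-1}(y).
\]
\end{lemma}
\begin{proof}
The score is the squared dual norm of evaluation at $(y,z)$, and this functional is affine in $z$. By the parallelogram law, the left side equals
\[
2K_{j,i}\Big(y,\frac{z+z'}2\Big)+\frac12\max_{0\ne P\in{\cal P}_{j,i}}\frac{(P(y,z)-P(y,z'))^2}{\|P\|_*^2}.
\]
The first term is at least $2K_{j-1,i}(y)$. In the second take $P=Y_jQ$ with $Q\in{\cal P}_{j-1,i-1}$. The numerator is then $(z-z')^2Q(y)^2$. The derivatives of $P$ are $Y_j\partial_SQ$ and $\partial_SQ$ for $S\subseteq\{1,\dots,j-1\}$. Since $|x'_{a_j}|\le1$, we have $\|P\|_*^2\le2\|Q\|_*^2$. Maximize over $Q$.
\end{proof}

On the other hand, columns near a set with a small Hilbert function have a low score on average.

\begin{lemma}\label{lem:mean}
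Let $w=\D(V^\sigma)>0$. If $x$ is drawn from $\D$ conditioned on $V^\sigma$, and the rows $a_1,\dots,a_{m'}$ are independent and uniform, then
\[
\E\,K_{m',s}(x_\omega)\ \le\ \frac{H_V(s)}w\,e^s\Big(1+\frac{4m\sigma^2}s\Big)^s .
\]
\end{lemma}
\begin{proof}
Write $x=u+\xi$, where $u\in V$ is a measurably chosen nearest point, so that $\|\xi\|\le\sigma$. Let $x'=u'+\xi'$ be an independent copy, and let $\E'$ denote expectation over it. Choose a basis $Q_1,\dots,Q_H$ of the polynomials of degree at most $s$, orthonormal in $L^2$ of the law of $u$. Then $H\le H_V(s)$. The kernel $\Lambda=\sum_iQ_i(u)Q_i(u')$ satisfies $\E\E'\Lambda^2=H$. For almost every $u$, the identity $Q(u)=\E'[\Lambda\,Q(u')]$ holds for all polynomials $Q$ of degree at most $s$ at once, because they form a finite-dimensional space.

Apply this identity to $Q=P((\,\cdot+\xi)_\omega)$, and expand around $x'$ using $u'+\xi=x'+(\xi-\xi')$:
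\[
P(x_\omega)=\E'\Big[\Lambda\sum_{|S|\le s}\partial_SP(x'_\omega)\prod_{j\in S}(\xi-\xi')_{a_j}\Big].
\]
Let $\Gamma=\sum_{|S|\le s}\prod_{j\in S}(\xi-\xi')_{a_j}^2$. The law of $x'$ is at most $\D/w$, so Cauchy--Schwarz gives $P(x_\omega)^2\le\E'[\Lambda^2\Gamma]\,\|P\|_*^2/w$. Therefore $K_{m',s}(x_\omega)\le\E'[\Lambda^2\Gamma]/w$.

The kernel $\Lambda$ does not depend on the rows, and the average of $\Gamma$ over the rows is
\[
\sum_{i\le s}\binom{m'}i\|\xi-\xi'\|^{2i}\le\sum_{i\le s}\frac{s^i}{i!}\Big(\frac{4m\sigma^2}s\Big)^i\le e^s\Big(1+\frac{4m\sigma^2}s\Big)^s .\qedhere
\]
\end{proof}

\section{Column Completion}\label{sec:complete}

If $m<4s$, the estimate $\widehat x=0$ already satisfies (\ref{eq:oracle}). So assume $m\ge4s$, and note that $J\ge\max\{m,2^s\}$. Put $b=\lfloor m/2s\rfloor\ge m/4s$ and $m'=sb$. Block $i$ consists of the positions $(i-1)b<j\le ib$.

Apply Lemma~\ref{lem:moments} with $t=2s$, $\zeta=1/m$ and the two functions $x_a$ and $(1+x_a^2)/2$. By (\ref{eq:G}) this gives a symmetric estimate $\widehat G$ of $G$ for any choice of rows. Its $(S,S')$ entry depends only on the rows in positions $S\cup S'$, and its $(\emptyset,\emptyset)$ entry is set to one. If training succeeds, then $\E|\widehat G-G|^2\le4^sJ^2\eta^2$ over uniform rows. With $\eta=J^{-C}$, Markov's inequality shows that the event
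\[
{\cal E}=\big\{|\widehat G-G|\le1/(8mJ)\big\}
\]
has probability at least $1-2/m$. This uses $J^Cn\log n$ training columns, and ${\cal E}$ is independent of the column to be completed.

Define $\widehat K_{j,i}$ by the last expression in (\ref{eq:K}), with $\widehat G$ in place of $G$. On ${\cal E}$ the two inverses differ by at most $1/(4mJ)$ in operator norm. Since $|\phi_{j,i}|^2\le J$ on the cube,
\begin{equation}
|\widehat K_{j,i}-K_{j,i}|\le\frac1{4m}\quad\mbox{on }[-1,1]^j .
\label{eq:Khat}
\end{equation}

\begin{algorithm}[h]
\caption{Column Completion}\label{alg:main}
{\bf Input:} readings $(a_1,y_1),\dots,(a_m,y_m)$ of one column, and the moment estimates.
\begin{enumerate}
\item For each block $i$, each position $j$ in it, and each row $a$, form $\widehat K_{j,i}$ for the rows $a_1,\dots,a_{j-1},a$. Let $z^{(j)}_a$ minimize $z\mapsto\widehat K_{j,i}(y_1,\dots,y_{j-1},z)$ over $[-1,1]$. Use $z^{(j)}_a=0$ if $I+\widehat G_{j,i}$ is not positive definite.
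\item Let $\bar z^{(i)}$ be the average of the vectors $z^{(j)}$ over block $i$.
\item Return the $\bar z^{(i)}$ with the least squared error on the last $m-m'$ readings.
\end{enumerate}
\end{algorithm}

Each minimization is of a quadratic in one variable, so Algorithm~\ref{alg:main} runs in polynomial time. Let $L_i=\sum_j(z^{(j)}_{a_j}-y_j)^2$, where the sum is over block $i$, and write $K=K_{m',s}(x_\omega)$.

\begin{lemma}\label{lem:product}
On ${\cal E}$ we have $\prod_{i=1}^s(1+L_i)^{1/s}\le16K^{1/s}$.
\end{lemma}
\begin{proof}
Evaluate all scores at the true values $y_1,y_2,\dots$ unless stated otherwise. Let $j$ belong to block $i$. By (\ref{eq:Khat}), replacing $y_j$ by the prediction $z^{(j)}_{a_j}$ raises $K_{j,i}$ by at most $1/(2m)$. Lemma~\ref{lem:split}, applied to these two values, gives
\[
K_{j,i}\ \ge\ K_{j-1,i}+\tfrac18\big(z^{(j)}_{a_j}-y_j\big)^2K_{j-1,i-1}-\frac1{4m}.
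\]
Put $k_i=K_{ib,i}$. Sum over the block and use monotonicity together with $k_{i-1}\ge1/2$:
\[
k_i\ \ge\ k_{i-1}\big(1+L_i/8\big)-\tfrac14\ \ge\ k_{i-1}(1+L_i)/8 .
\]
Multiply these inequalities, using $k_0=1/2$ and $k_s=K$.
\end{proof}

To pass from losses on sampled rows to losses on all rows we use a standard martingale bound.

\begin{lemma}\label{lem:mart}
Let $X_1,X_2,\dots\in[0,4]$ be a finite adapted sequence with conditional means $\mu_j$ given the past. Then $\P(\sum_j\mu_j-2\sum_jX_j>z)\le e^{-z/8}$ for $z\ge0$.
\end{lemma}
\begin{proof}
By convexity, the conditional mean of $e^{-X_j/4}$ is at most $1-(1-e^{-1})\mu_j/4\le e^{-\mu_j/8}$. Thus $\E\exp(\sum_j\mu_j/8-\sum_jX_j/4)\le1$. Apply Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition throughout on $x\in V^\sigma$. Let $R_i=\sum_j\|z^{(j)}-x\|^2$, summed over block $i$. The vector $z^{(j)}$ depends only on the training data and on readings before $j$. Hence $\|z^{(j)}-x\|^2$ is the conditional mean of $(z^{(j)}_{a_j}-y_j)^2$. By Lemma~\ref{lem:mart}, $Z_i=(R_i-2L_i)_+$ has second moment at most $128$. So $\bar Z=s^{-1}\sum_i(1+Z_i)$ has $L^2$ norm at most $13$.

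Since $R_i\le2(1+L_i)(1+Z_i)$, Lemma~\ref{lem:product} and the inequality of arithmetic and geometric means give, on ${\cal E}$,
\[
\min_iR_i\ \le\ \prod_iR_i^{1/s}\ \le\ 32K^{1/s}\bar Z .
\]
Off ${\cal E}$ we use $R_i\le4b$. For $s\ge2$, the inequalities of Cauchy--Schwarz and Jensen now yield
\[
\E\min_iR_i\ \le\ 416\,(\E K)^{1/s}+8b/m .
\]
For $s=1$ the same bound follows from $\E R_1=\E L_1$ and Lemma~\ref{lem:product}. By convexity, $\ell_i:=\|\bar z^{(i)}-x\|^2\le R_i/b$. With Lemma~\ref{lem:mean} and $1/b\le4s/m$, we obtain
\begin{equation}
\E\min_i\ell_i\ \le\ C\Big(\frac{H_V(s)}w\Big)^{1/s}\Big(\frac sm+\sigma^2\Big).
\label{eq:best}
\end{equation}

It remains to analyze the last step. Condition on $x$ and the candidates, and let $\widehat\ell_i$ be the mean squared error of $\bar z^{(i)}$ on the last $m-m'\ge m/2$ readings. Lemma~\ref{lem:mart} and a union bound give $\E\max_i(\ell_i-2\widehat\ell_i)_+\le16(1+\log s)/m$. Also $\E\min_i\widehat\ell_i\le\min_i\ell_i$. The selected candidate therefore has expected error at most $2\min_i\ell_i+16(1+\log s)/m$. Since $H_V(s)/w\ge1$, this and (\ref{eq:best}) prove (\ref{eq:oracle}).
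\end{proof}

\section{Perfect Recovery}\label{sec:exact}

We now assume {\bf A2}, and $V$ denotes the support of $\D$. Fix $\gamma\in(0,1/2)$ and let $\nu=\lceil C\log(n/\gamma)\rceil$. A \emph{$\delta$-decoder} takes $\nu m_0$ readings of a column and returns $\widehat x\in[-1,1]^n$ and a number $\widehat\delta$. It must satisfy, for every $x\in V$ and with probability at least $1-\gamma$,
\begin{equation}
\|\widehat x-x\|_\infty\ \le\ \widehat\delta\ \le\ \delta\max\{1,\kappa(x)/\kappa\}.
\label{eq:decoder}
\end{equation}
Returning $\widehat x=0$ and $\widehat\delta=1$ defines a $1$-decoder.

\begin{lemma}\label{lem:halve}
Suppose we have a $\delta$-decoder with $\delta\le1$. Let $\zeta'\in(0,1/2)$, and take $N_1=(\kappa J_0)^Cn\log(n/\zeta')$ fresh columns with $\nu m_0+4s$ readings each. With probability at least $1-\zeta'-N_1\gamma$ we can build a $(\delta/2)$-decoder. This takes $N_1$ calls to the old decoder and polynomial additional time. The new decoder runs in polynomial time and does not call the old one.
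\end{lemma}
\begin{proof}
\emph{The training sample.} Decode each fresh column and keep it if $\widehat\delta\le\delta$. Except with probability $N_1\gamma$, all the columns satisfy (\ref{eq:decoder}). It therefore suffices to analyze the procedure that keeps exactly those columns with $\|\widehat x-x\|_\infty\le\widehat\delta\le\delta$. The kept pairs $\theta=(x,\widehat x)$ are then independent with a common law, whose expectation we denote by $\E'$. A column with $\kappa(x)\le\kappa$ is kept with probability at least $1/2$. Thus a fraction at least $1/(2\kappa)$ of the columns is kept in expectation, and Chernoff's bound supplies the samples used below. Moreover {\bf A2} implies
\begin{equation}
\sup_VQ^2\le2\kappa\,\E'Q(x)^2\qquad\mbox{whenever }\deg Q\le s .
\label{eq:norming}
\end{equation}
On the kept columns, $\xi=(x-\widehat x)/\delta$ lies in $[-1,1]^n$.

\emph{Expansion of the moments.} Fix a row $a_0$ and a tuple $\omega=(a_1,\dots,a_{m_0})$. Let $\phi(x)$ list the $J_0$ multilinear monomials of degree at most $s$ in $x_{a_0},\dots,x_{a_{m_0}}$, and put $\Sigma=\E'\phi(x)\phi(x)^T$. Substituting $x=\widehat x+\delta\xi$ gives
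\[
\Sigma=\E'\phi(\widehat x)\phi(\widehat x)^T+\sum_{j=0}^{m_0}(A_j+A_j^T)+\delta^2\Xi,
\qquad
A_j=\E'\big[\delta\,\xi_{a_j}\,\phi(\widehat x)\,\partial_j\phi(\widehat x)^T\big].
\]
Here $\Xi$ collects the terms with at least two factors of $\xi$. Each of its entries is a combination, with coefficients in $[0,1]$, of at most $4^s$ moments of the kind in Lemma~\ref{lem:moments}. They have order at most $2s$ and involve the five functions $\widehat x_a$, $\xi_a$, $\widehat x_a^2$, $\widehat x_a\xi_a$ and $\xi_a^2$.

\emph{Estimation.} Let $B=\Sigma+\delta^2I$ and $\eta=1/(192\kappa^3)$. We construct a symmetric estimate $\widehat\Sigma$, and call $\omega$ \emph{good} for $a_0$ if
\begin{equation}
-\eta B\ \preceq\ \widehat\Sigma-\Sigma\ \preceq\ \eta B .
\label{eq:good}
\end{equation}
We claim that, with probability at least $1-\zeta'$, at least nine tenths of the tuples are good for each row $a_0$.

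Estimate the first term of the expansion by an average over kept columns. Estimate $A_j$ by an average over kept columns whose next reading falls on row $a_j$; for these columns $\xi_{a_j}$ is known. By (\ref{eq:norming}), $|B^{-1/2}\phi(x)|^2\le2\kappa$. Also $|\phi(x)-\phi(\widehat x)|\le\delta s\sqrt{J_0}$ and $B\succeq\delta^2I$. Consequently
\[
|B^{-1/2}\phi(\widehat x)|\le\sqrt{2\kappa}+s\sqrt{J_0},\qquad|B^{-1/2}\,\delta\,\partial_j\phi(\widehat x)|\le\sqrt{J_0}.
\]
These bounds do not involve $\delta$. Multiply each averaged matrix by $B^{-1/2}$ on both sides and apply Hoeffding's inequality to its entries. With $(\kappa J_0)^C\log(n/\zeta')$ columns in each average, the total error of these terms lies between $-\eta B/2$ and $\eta B/2$ except with probability $\zeta'/(100n)$, for each fixed $(a_0,\omega)$. By Markov's inequality and a union bound over $a_0$, except with probability $\zeta'/5$ this holds for $95\%$ of the tuples for every $a_0$.

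Estimate $\Xi$ from a separate batch by Lemma~\ref{lem:moments}, listing position $0$ first whenever it occurs. Since $J_0\ge2^s$, the stated $N_1$ suffices to make $|\widehat\Xi-\Xi|\le\eta/2$ for $95\%$ of the tuples, for every $a_0$. The error in $\delta^2\Xi$ then also lies between $-\eta B/2$ and $\eta B/2$. This proves the claim.

\emph{Decoding.} Put $\lambda=2\eta\delta^2$ and $\widehat B=\widehat\Sigma+\lambda I$. For a good tuple, (\ref{eq:good}) gives
\begin{equation}
\tfrac12(\Sigma+\lambda I)\ \preceq\ \widehat B\ \preceq\ \tfrac32(\Sigma+\lambda I).
\label{eq:sandwich}
\end{equation}
Given a new column $x\in V$ read on $\omega$, let $\phi_z$ be the list of monomials with $z$ in place of $x_{a_0}$. Form the interval
\[
{\cal I}=\big\{z\in[-1,1]:\ \phi_z^T\widehat B^{-1}\phi_z\le4\kappa\big\},
\]
taken to be empty if $\widehat B$ is not positive definite. For a good tuple, (\ref{eq:norming}) and (\ref{eq:sandwich}) show that $x_{a_0}\in{\cal I}$. Suppose also that an equation $P$ solves for $a_0$ at $x$. Its coefficient vector satisfies $P^T\Sigma P=0$ and $P^T\phi_z=z-x_{a_0}$. For $z\in{\cal I}$, Cauchy--Schwarz gives
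\[
(z-x_{a_0})^2\le4\kappa\,P^T\widehat BP\le6\kappa\lambda|P|^2=\frac{\delta^2|P|^2}{16\kappa^2}.
\]
So ${\cal I}$ has length at most $\delta|P|/(2\kappa)$.

The new decoder splits its readings into $\nu$ independent tuples. For each row $a_0$ it selects the $\lfloor\nu/2\rfloor+1$ shortest intervals, counting empty ones as infinitely long, and returns the median of their midpoints. It sets $\widehat\delta$ to the largest length of any selected interval, over all rows. If that length is infinite it returns $\widehat x=0$.

By Hoeffding's inequality and a union bound, with probability at least $1-\gamma$ two things hold for every row. First, at most $\nu/5$ tuples fail to be good. A majority of the selected intervals then contain the true entry, so $\|\widehat x-x\|_\infty\le\widehat\delta$. Second, if $\kappa(x)<\infty$, more than $\nu/2$ tuples are good and admit a solving equation with $|P|\le\kappa(x)$, because each does so with probability at least $3/4-1/10$. Hence $\widehat\delta\le\delta\kappa(x)/(2\kappa)$.
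\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Take $\zeta'=\zeta/(3T)$ and $\gamma=\zeta/(3N_0)$. Starting from the $1$-decoder, apply Lemma~\ref{lem:halve} to $T$ disjoint batches, which fit in half of the columns. Each column needs $\nu m_0+4s\le Cm_0\log(N_0/\zeta)$ readings. The result is a $2^{-T}$-decoder, and we apply it to the other half. The failure probability for a given column is at most $T\zeta'+TN_1\gamma+\gamma\le\zeta$.
\end{proof}

\section{Lower Bounds and Examples}\label{sec:lower}

\subsection{Tightness of the Main Theorem}

\begin{proposition}\label{prop:lower}
Assume {\bf A1} with $2m\le n$.
\begin{description}
\item[(i)] For $1\le f\le m$ there is a distribution on $2^f$ points of an $f$-dimensional subspace, with Hilbert function $\binom f{\le s}$, for which every estimator has mean squared error at least $f/(8m)$. This holds even if the distribution is known.
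\item[(ii)] If $N\le kn/(2m)$, then every estimator has mean squared error at least $1/4$ on some distribution supported on at most $k$ points.
\end{description}
\end{proposition}
\begin{proof}
For (i), take $f$ disjoint groups of $\lfloor n/2m\rfloor\ge n/4m$ rows. Fill each group with one independent uniform sign, and put zero in all other rows. A group is entirely unobserved with probability at least $1/2$. Its sign is then independent of the data, so each of its entries has expected squared error at least one.

For (ii), draw $k$ independent uniform vectors in $\{-1,1\}^n$, and let each column copy one chosen uniformly. Reveal these choices to the estimator. With probability at least $(1-m/n)(1-Nm/kn)\ge1/4$, a given entry is observed neither in its own column nor in any other copy of the same vector. It is then a uniform sign independent of the data.
\end{proof}

Part (i) shows that the rate $\min\{1,(r+\log k)/m\}$ cannot be improved for varieties. For $H\ge(2e)^s$, the choice $f=\min\{m,\lfloor sH^{1/s}/e\rfloor\}$ gives a set with $H_V(s)\le H$ and error at least $c\min\{1,sH^{1/s}/m\}$. This matches (\ref{eq:oracle}) at $\sigma=0$ for every $s$.

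Next take $k=\lfloor(cm/s)^s\rfloor$ in part (ii). A set of $k$ points has $H_V(s)\le k$, so for small $c$ the bound (\ref{eq:oracle}) is below $1/4$. Any method satisfying (\ref{eq:oracle}) therefore needs $N>kn/(2m)$. For $s\ge2$ and large $m/s$, this is $n\,(m/s)^{\Omega(s)}$ columns.

\subsection{The Conditioning Assumption}

The first example shows that {\bf A2} holds at the sampling rate of Theorem~\ref{thm:main}. It covers any distribution with compact support in an irreducible variety that gives no mass to proper subvarieties.

\begin{proposition}\label{prop:generic}
Let $z$ be a random vector with compact support $W\subset\R^D$. Suppose that every polynomial either vanishes on $W$ or is nonzero at $z$ almost surely. Let $f=\lfloor sH_W(s)^{1/s}\rfloor+1$ and $n\ge2f$. For Lebesgue-almost every $n\times D$ matrix $A$ with $AW\subseteq[-1,1]^n$, the law of $x=Az$ satisfies {\bf A2} with $m_0=8f$ and some finite $\kappa$. Moreover $\kappa(x)<\infty$ almost surely.
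\end{proposition}
\begin{proof}
Let $g=(g_1,\dots,g_f)$ be linear forms on $\R^D$. Since $\binom fs\ge(f/s)^s>H_W(s)$, some nonzero multilinear $P$ of degree at most $s$ has $P\circ g=0$ on $W$. Choose one of least degree. It is not constant, so some $\partial_jP$ is a nonzero polynomial. By minimality, $(\partial_jP)\circ g$ does not vanish on $W$.

For this $j$, the linear map $P\mapsto(P\circ g,(\partial_jP)\circ g)|_W$ has larger rank than $P\mapsto(P\circ g)|_W$. The matrices of these maps depend polynomially on $g$, so their ranks are maximal outside a null set. By symmetry the maximal rank of the first map is the same for all $j$. Thus for almost every $g$ the rank inequality holds for every $j$.

It follows that for almost every $A$, each row has an equation with any $f-1$ other rows whose derivative in that row is almost surely nonzero. The expected number of uniform draws needed to see $f-1$ other rows is at most $2f$, so $8f$ draws suffice with probability at least $3/4$. There are finitely many sets of rows, and hence $\kappa(x)<\infty$ almost surely. As $\kappa\to\infty$, the form $\E[Q^2\1\{\kappa(x)\le\kappa\}]$ converges to $\E Q^2$. The limit is positive definite on the finite-dimensional space of polynomials of degree at most $s$ restricted to the compact support. This gives {\bf A2} for large $\kappa$.
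\end{proof}

The second example has full rank and a polynomial condition number. Let $n=d^2$ with $d\ge8$, and let the entries of a column be the products $x_{ij}=\alpha_i\beta_j$, listed in a fixed unknown order. The $\alpha_i$ and $\beta_j$ are independent and uniform on $[1/2,1]$. These products are linearly independent functions, so $\bX$ has rank $n$ almost surely when $N\ge n$.

Take $s=2$ and $m_0=\lceil Cd^{4/3}\rceil$, and fix a row $(i,j)$. With probability at least $3/4$, the first third of a random tuple contains at least $d^{1/3}$ distinct rows $(i,j')$, the second third contains as many rows $(i',j)$, and the last third contains one of the corresponding rows $(i',j')$. The identity $x_{ij}x_{i'j'}=x_{ij'}x_{i'j}$ then gives $\kappa(x)\le4\sqrt2$ for every $x$. A quadratic in $x$ has degree at most four in $(\alpha,\beta)$. Expanding it in products of Legendre polynomials gives {\bf A2} with $\kappa=O(d^4)$. Theorem~\ref{thm:exact} therefore recovers a column to polynomially many bits from $O(n^{2/3}\log n)$ of its entries, in polynomial time and with no knowledge of the product structure.

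\end{document}
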